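# A short proof of the Rennie–Whale theorem on finiteness of the Lorentzian distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rennie and Whale proved that the Lorentzian distance of a spacetime is finite if and only if there is a generalised time function $f$ with $g(\nabla f,\nabla f)\le -1$ almost everywhere, and that these functions then determine the distance. Their proof rests on an elaborate construction of achronal surfaces. We replace that construction by one explicit formula, which is checked in a few lines and gives both results at once.

## 1. Introduction

### The theorem

Let $(M,g)$ be a smooth, time-oriented Lorentzian manifold (Hausdorff and second countable) of dimension $N\ge2$ and signature $(-,+,\dots,+)$. No causality condition is assumed.

Causal and timelike curves are future directed and piecewise $C^1$, with causal, respectively timelike, one-sided tangent vectors. Write $x\ll y$ if there is a timelike curve from $x$ to $y$. Write $x\le y$ if there is a causal curve from $x$ to $y$ or if $x=y$. For a causal vector $v$ put $|v|_g=\sqrt{-g(v,v)}$, and for a causal curve put $L(\gamma)=\int|\dot\gamma|_g\,dt$. The Lorentzian distance $d(x,y)\in[0,\infty]$ is the supremum of the lengths of causal curves from $x$ to $y$, and is $0$ if there are none.

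Let $\mathcal S$ be the set of functions $f:M\to\mathbb R$ that are strictly increasing along timelike curves, have a gradient almost everywhere, and satisfy $g(\nabla f,\nabla f)\le-1$ almost everywhere. They need not be continuous.

**Theorem** (Rennie–Whale [15]). *The distance $d$ is finite if and only if $\mathcal S\neq\varnothing$. In that case, for all $p,q\in M$,*

$$
d(p,q)=\inf_{f\in\mathcal S}\,\max\{f(q)-f(p),0\}, \tag{1}
$$

*and the infimum is attained.*

### Previous work

Formulas of type (1) were proposed by Parfionov and Zapatrin [14]. Moretti [12] and Franco [4] proved versions for globally hyperbolic spacetimes. Minguzzi [8] proved (1) with smooth functions when the spacetime is stably causal and $d$ is finite and continuous. He also has a related existence theorem for Lorentzian metric spaces [10], where $d$ is again continuous. All of these results assume more than finiteness of $d$.

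To my knowledge, the only previous proof under finiteness alone is the original one. The survey [5] and the sequel [16] both refer back to it. That proof has four stages:

1. An induction with six cases builds an achronal set, called a hatting, that controls all sequences along which $d$ diverges.
2. A second infinite iteration enlarges this set to an achronal surface $S$ with $M=I^-(S)\cup S\cup I^+(S)$.
3. The signed distance from $S$ is shown to be finite and to grow at least as fast as $d$.
4. The surface is modified twice more to obtain equality in (1).

### What is new

We replace all four stages by a formula. For any dense sequence $z_1,z_2,\dots$ in $M$, put

$$
\boxed{\;f(x)=\sup_{n\,:\;z_n\le x}\big(d(z_n,x)-c_n\big),\qquad c_n=\sum_{m=1}^{n}d(z_n,z_m).\;} \tag{2}
$$

If $d$ is finite, then $f\in\mathcal S$. If the sequence begins with $q,p$, then $f$ attains the infimum in (1). No achronal set appears in the proof.

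Suprema of shifted distance functions go back to McShane [7]. A Lorentzian version, with values in $[-\infty,\infty]$, is in [1, Lemma 3.5]. Distances from a dense sequence are used to build time functions in [11]. The new point is the diagonal choice of the constants $c_n$, which makes (2) finite everywhere and extremal for the chosen pair.

Section 2 checks (2). Section 3 translates between the gradient bound and the inequality $f(y)-f(x)\ge d(x,y)$. I claim no novelty for the two statements in Section 3; see [15], [2], [9, Theorem 1.19], and compare [17, §4]. Short proofs are included so that nothing from those papers is assumed. They also deal with a point passed over in [15]: a curve is a null set, so a bound that holds almost everywhere on $M$ cannot be applied directly along a given curve.

### Standard facts used

The sets $I^+(x)=\{y:x\ll y\}$ and $I^-(x)=\{y:y\ll x\}$ are open and nonempty. Concatenating curves gives the reverse triangle inequality

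$$
d(x,z)\ge d(x,y)+d(y,z)\qquad\text{for } x\le y\le z. \tag{3}
$$

Timelike vectors satisfy the reverse Cauchy–Schwarz inequality $|g(v,w)|\ge|v|_g|w|_g$. See [13] for these facts. We also use Fubini's theorem and the following.

* **(T)** If $d(x,y)>0$, then $x\ll y$, and $d(x,y)$ is the supremum of the lengths of *timelike* curves from $x$ to $y$. This standard fact is also used in [15]. A proof is recalled in the appendix.
* **Lebesgue's theorem.** A nondecreasing function $u:[a,b]\to\mathbb R$ has a finite derivative almost everywhere, and $\int_a^b u'\,dt\le u(b)-u(a)$.
* **Stepanov's theorem** ([3, 3.1.9], [6]). Any real function $f$ on an open subset of $\mathbb R^N$ is differentiable at almost every point $x$ at which $f(x+h)-f(x)=O(\|h\|)$ as $h\to0$.

## 2. The construction

**Proposition 1.** *Suppose that $d$ is finite and $(z_n)_{n\ge1}$ is dense in $M$, with repetitions allowed. Define $f$ by (2). Then:*

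* (a) *$f$ is real valued;*
* (b) *$f(y)-f(x)\ge d(x,y)$ whenever $x\le y$;*
* (c) *$f(z_1)-f(z_2)\le d(z_2,z_1)$.*

*Proof.* (a) Some $z_n$ lies in $I^-(x)$, so $f(x)>-\infty$. Some $z_m$ lies in $I^+(x)$. If $n\ge m$ and $z_n\le x$, then (3) gives

$$
d(z_n,x)\le d(z_n,z_m)\le c_n .
$$

So only finitely many terms in (2) are positive, and $f(x)<\infty$.

(b) If $z_n\le x$, then $z_n\le y$ and $d(z_n,y)\ge d(z_n,x)+d(x,y)$. Subtract $c_n$ and take the supremum over these $n$.

(c) We have $d(z_n,z_1)\le c_n$ for every $n$, so $f(z_1)\le0$. The term $n=2$ gives $f(z_2)\ge d(z_2,z_2)-c_2=-d(z_2,z_1)$. ∎

## 3. The gradient bound

**Lemma 2.** *If $f:M\to\mathbb R$ is nondecreasing along timelike curves, then $f$ is differentiable almost everywhere.*

*Proof.* Cover $M$ by countably many charts $U\subset\mathbb R^N$, in each of which some constant vector $e$ is future timelike. Let $E$ be the set of $x\in U$ at which $f(x+h)-f(x)=O(\|h\|)$ fails. By Stepanov's theorem it suffices to show that $E$ is null.

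The set $E$ is Borel. Indeed, the oscillation $\omega_k(x)$ of $f$ on $\{y\in U:\|y-x\|<1/k\}$ is lower semicontinuous in $x$, and $E=\{x:\limsup_k k\,\omega_k(x)=\infty\}$.

Fix $x\in U$. Choose $C>0$ so that all vectors $Ce+w$ with $\|w\|\le1$ are future timelike throughout a neighbourhood of $x$. For small $h\neq0$, straight segments then give $x-C\|h\|e\ll x+h\ll x+C\|h\|e$. Hence

$$
f(x-C\|h\|e)\le f(x+h)\le f(x+C\|h\|e).
$$

So $x\notin E$ whenever the nondecreasing function $t\mapsto f(x+te)$ has a finite derivative at $t=0$. By Lebesgue's theorem, $E$ meets every line parallel to $e$ in a set of one-dimensional measure zero. By Fubini's theorem, $E$ is null. ∎

In particular, $\mathcal S$ is the same whether the gradient is defined through the usual differential or, as in [15], through directional derivatives.

**Lemma 3.** *A function $f:M\to\mathbb R$ belongs to $\mathcal S$ if and only if*

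$$
f(y)-f(x)\ge d(x,y)\qquad\text{whenever }x\ll y. \tag{4}
$$

*Proof.* **Assume (4).** Since $d(x,y)>0$ for $x\ll y$, the function $f$ is strictly increasing along timelike curves. By Lemma 2 it is differentiable almost everywhere.

Let $x$ be a point of differentiability and let $v\in T_xM$ be future timelike. Take a timelike curve $\gamma$ with $\gamma(0)=x$ and $\dot\gamma(0)=v$. By (4), $f(\gamma(t))-f(x)\ge\int_0^t|\dot\gamma|_g$. Dividing by $t$ and letting $t\downarrow0$ gives $df(v)\ge|v|_g$.

Write $\nabla f(x)=-\alpha e_0+\beta e_1$, with $e_0,e_1$ orthonormal and $e_0$ future timelike. Taking $v=(\cosh s)\,e_0-(\sinh s)\,e_1$ gives

$$
\tfrac12(\alpha-\beta)e^{s}+\tfrac12(\alpha+\beta)e^{-s}\ge1\qquad\text{for all }s\in\mathbb R .
$$

Letting $s\to\pm\infty$ shows that both coefficients are positive. The minimum of the left side is then $\sqrt{\alpha^2-\beta^2}$, so $g(\nabla f,\nabla f)=\beta^2-\alpha^2\le-1$ at $x$. Thus $f\in\mathcal S$.

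**Assume $f\in\mathcal S$.** Choose a Borel null set $Z$ outside which $f$ is differentiable and $g(\nabla f,\nabla f)\le-1$. Let $v$ be a future timelike vector at a point outside $Z$. Monotonicity gives $df(v)\ge0$, so the reverse Cauchy–Schwarz inequality gives

$$
df(v)\ge|v|_g. \tag{5}
$$

By (T), it suffices to prove $f(\gamma(1))-f(\gamma(0))\ge L(\gamma)$ for every timelike curve $\gamma:[0,1]\to M$. Both sides are additive under subdivision, so we may assume that $\gamma$ is $C^1$ and lies in one chart. For small $w\in\mathbb R^N$, the curve

$$
\gamma_w(t)=\gamma(t)+t(1-t)\,w
$$

is timelike and has the same endpoints as $\gamma$.

For each $t\in(0,1)$, the set $\{w:\gamma_w(t)\in Z\}$ is null. By Fubini's theorem, almost every small $w$ satisfies $\gamma_w(t)\notin Z$ for almost every $t$. For such $w$, Lebesgue's theorem and (5) give

$$
f(\gamma(1))-f(\gamma(0))\ \ge\ \int_0^1(f\circ\gamma_w)'\,dt\ =\ \int_0^1 df(\dot\gamma_w)\,dt\ \ge\ L(\gamma_w).
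$$

Let $w\to0$ through such values. Then $\gamma_w\to\gamma$ in $C^1$, so $L(\gamma_w)\to L(\gamma)$. ∎

## 4. Proof of the theorem

Let $f\in\mathcal S$ and $p,q\in M$. If $d(p,q)>0$, then $p\ll q$ by (T), and Lemma 3 gives $d(p,q)\le f(q)-f(p)$. So in all cases

$$
d(p,q)\le\max\{f(q)-f(p),0\}. \tag{6}
$$

In particular, $d$ is finite if $\mathcal S\ne\varnothing$.

Conversely, suppose that $d$ is finite, and let $p,q\in M$. Choose a dense sequence with $z_1=q$ and $z_2=p$, and define $f$ by (2). By Proposition 1(a),(b) and Lemma 3, $f\in\mathcal S$. By Proposition 1(c), $f(q)-f(p)\le d(p,q)$, so this $f$ gives equality in (6). Hence (1) holds and the infimum is attained. ∎

## 5. A complement: continuous functions

This section is not needed for the theorem. The function (2) can be discontinuous even when $d$ is continuous. A small change removes the jumps and recovers Franco's theorem [4], since $d$ is finite and continuous on globally hyperbolic spacetimes. Compare [15, Corollary 3.15].

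**Corollary 4.** *If $d$ is finite and continuous, then (1) also holds with the infimum taken over the continuous members of $\mathcal S$.*

*Proof.* Fix $\varepsilon>0$. Put $\psi(s)=s-\varepsilon/s$ for $s>0$ and $\psi(0)=-\infty$. With $z_n$ and $c_n$ as in (2), define

$$
F(x)=\sup_{n\ge1}\big(\psi(d(z_n,x))-c_n-\varepsilon n\big).
$$

Each term is a continuous map $M\to[-\infty,\infty)$. Given $x$, choose $z_k\ll x\ll z_m$. Near $x$, the $k$-th term is bounded below. As in Proposition 1(a), the $n$-th term is at most $-\varepsilon n$ on $I^-(z_m)$ for all $n\ge m$. So $F$ is locally a maximum of finitely many terms, and it is real valued and continuous. Since $\psi'\ge1$, the proof of Proposition 1(b) shows that $F$ satisfies (4). Hence $F\in\mathcal S$.

Take $z_1=q$ and $z_2=p'\ll p$. Finiteness and (3) give $d(p',p')=0$, so $c_2=d(p',q)$. As before $F(q)\le0$, and bounding $F(p)$ below by the term $n=2$ gives

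$$
F(q)-F(p)\le d(p',q)+\frac{\varepsilon}{d(p',p)}+2\varepsilon .
$$

Let $\varepsilon\to0$ and then $p'\to p$. Together with (6), this proves the claim. ∎

## Appendix: the standard fact (T)

We use the usual deformation of a causal curve into a timelike one; compare [13, Chapter 10]. Let $\gamma:[0,1]\to M$ be causal with $L(\gamma)>0$. It suffices to find timelike curves with the same endpoints whose lengths tend to $L(\gamma)$.

The curve $\gamma$ is $C^1$ and timelike on some interval $[a,b]$ with $0<a<b<1$. Let $X$ be a smooth future timelike vector field, with local flow $\Phi$. Since $g(X,\dot\gamma)<0$, compactness gives $K>0$ such that

$$
|(\mathcal L_Xg)(\dot\gamma,\dot\gamma)|\le-2K\,g(X,\dot\gamma)\quad\text{along }\gamma .
$$

Let $\varphi$ be the continuous function that equals $e^{Kt}-1$ on $[0,a]$, equals $1-e^{K(1-t)}$ on $[b,1]$, and is affine on $[a,b]$. Then $\varphi(0)=\varphi(1)=0$, and $\varphi'=K(1+|\varphi|)$ on the two outer intervals.

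For small $s$, the curve $\gamma_s(t)=\Phi_{s\varphi(t)}(\gamma(t))$ has the same endpoints as $\gamma$. Put $Q(s,t)=g(\dot\gamma_s,\dot\gamma_s)$. On the outer intervals, $Q(0,t)\le0$ and

$$
\partial_sQ(0,t)=\varphi\,(\mathcal L_Xg)(\dot\gamma,\dot\gamma)+2\varphi'\,g(X,\dot\gamma)\le2K\,g(X,\dot\gamma)<0 .
$$

On $[a,b]$ we have $Q(0,t)<0$. Both $Q$ and $\partial_sQ$ are jointly continuous in $(s,t)$ on each of the finitely many closed pieces where $\gamma$ and $\varphi$ are $C^1$. Hence, for small $s>0$, we have $Q(s,t)<0$ for all $t$. So $\gamma_s$ is timelike, and it is future directed by continuity. Finally, $Q(s,\cdot)\to Q(0,\cdot)$ uniformly as $s\downarrow0$, so $L(\gamma_s)\to L(\gamma)$. ∎
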